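\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{example}[proposition]{Example}
\newtheorem{question}[proposition]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\db}{\bar\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Symmetric differentials in nonpositive bisectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

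\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact manifold with a real analytic K\"ahler metric of nonpositive holomorphic bisectional curvature. We determine the numerical analogue of the Iitaka fibration of its cotangent bundle. The metric is the sum of a Euclidean part, given by holomorphic $1$-forms with unitary coefficients, and of a transverse part whose curvature is generically nondegenerate. It follows that $X$ always has a nonzero symmetric differential, and that its cotangent bundle is big unless $\pi_1(X)$ acts isometrically on some $\C^g$ without a fixed point.
\end{abstract}

\section{Introduction}

This paper describes, in every dimension, how the cotangent bundle of a nonpositively curved compact K\"ahler manifold can fail to be big.

Mistretta and Urbinati \cite{MU} attach an Iitaka type map to a vector bundle whose symmetric powers have enough sections. They recognise Abelian varieties as the manifolds with strongly semiample cotangent bundle for which this map is constant. Two problems lie behind their construction. One is to show that a semipositive cotangent bundle has any symmetric differentials at all, as predicted by the nonvanishing conjecture of H\"oring and Peternell \cite{HP}. The other is to understand the manifolds which lie between tori and manifolds with big cotangent bundle.

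We treat both problems when $X$ carries a real analytic K\"ahler metric $\omega$ of nonpositive bisectional curvature. Three situations had been understood. If the holomorphic sectional curvature is negative at one point, then $\Omega_X$ is big, by a theorem of Brunebarbe, Klingler and Totaro \cite[Theorem 1.1]{BKT}. If the Ricci form is everywhere degenerate, a finite cover of $X$ is a flat torus bundle; this is due to Wu and Zheng \cite{WZ}, and to Liu \cite{Liu} for smooth metrics. Finally, the borderline case $c_1^2=c_2$, modelled on hypersurfaces of tori, was studied by Yau and Zheng \cite{YZ} and by Zheng \cite{Zh}.

Our main result, Theorem \ref{main}, needs no hypothesis of this kind. It produces a unitary local system of some rank $g$ and a closed holomorphic $1$-form $\sigma$ with values in it, such that near a general point
\[
\omega=i\sum_{j=1}^g\sigma_j\wedge\bar\sigma_j+q^*\omega_Y .
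\]
Here $q$ is a holomorphic submersion onto a nonpositively curved K\"ahler manifold $Y$ of some dimension $b$, and the tautological class $\xi$ on $\mathbb P(\Omega_X)$ has numerical dimension exactly
\[
\nu(\xi)=g+2b-1 .
\]
We deduce in Theorem \ref{nonvanishing} that \emph{$X$ always has a nonzero symmetric differential}, and that \emph{$\Omega_X$ is big whenever $\pi_1(X)$ is finite or has property} (T). We do not prove that the monodromy of $\sigma$ is finite, and our method does not cover metrics which are only smooth.

The proof has three steps. If $\Omega_X$ is not big, every tangent vector $v$ has zero bisectional curvature with some vector $w$. The difficulty, compared with a degenerate Ricci form, is that $w$ moves with $v$. We first show that it moves holomorphically, by an algebraic argument in a single tangent space. Next we use compactness to show that the resulting foliation of the tangent bundle is holomorphic. Lastly we prove that the vectors $w$, viewed through Calabi's local embedding of $X$, span a finite dimensional space with a positive definite metric. These spaces form the local system.

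Section \ref{curvature} fixes the notation and recalls Calabi's construction. Section \ref{null} contains the first two steps. Section \ref{iitaka} contains the third one, the main theorem with its applications, and some questions.

\section{Curvature and projectivizations}\label{curvature}

\begin{notation}
Throughout, $X$ is a compact connected complex manifold of dimension $n\geq1$, and $\omega$ is a real analytic K\"ahler metric whose curvature satisfies $R(v,\bar v,w,\bar w)\leq0$ for all $v,w$. We write $p\colon T\to X$ for the holomorphic tangent bundle, $\pi\colon P=\mathbb P(\Omega_X)\to X$ for the bundle of lines in $T$, and $\xi=\mathcal O_P(1)$. Hermitian forms are linear in the first variable.
\end{notation}

Recall that K\"ahler--Einstein metrics are automatically real analytic, and that our hypotheses pass to complex submanifolds.

By the K\"ahler symmetries of $R$, the formula
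\[
Q(ab,cd)=-R(a,\bar c,b,\bar d)
\]
defines a Hermitian form on $\Sym^2T_x$. Our assumption is that $Q$ is nonnegative on products of two vectors. It may well be indefinite.

\begin{definition}
For $v\in T_x$, let $L_v\subseteq T_x$ be the kernel of the semipositive Hermitian form $Q_v(u,u')=Q(vu,vu')$. Let $r$ be the maximal rank of the forms $Q_v$, and let $T^\circ$ be the set of nonzero vectors where it is attained. We put $d=n+r$, and denote by $P^\circ$ the image of $T^\circ$ in $P$.
\end{definition}

By analyticity, $T^\circ$ is open and dense in $T$. The Levi-Civita connection splits a tangent vector to $T$ at $v$ into a horizontal part $u\in T_x$ and a vertical part $a\in T_x$. In this splitting the Levi form $\Theta$ of the function $|v|^2$ is
\[
\Theta=|a|^2+Q_v(u,u).
\]
So $\Theta$ is semipositive, and has rank $d$ on $T^\circ$. Its kernel $\cL$ is the horizontal lift of $L_v$. As the kernel of a closed $(1,1)$-form of constant rank, $\cL$ is a foliation of $T^\circ$ by complex submanifolds (cf.\ \cite{BK}). We call it the \emph{null foliation}. The function $|v|$ is constant on its leaves. At this point we do not know that $\cL$ is a holomorphic subbundle.

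\begin{remark}\label{numdim}
The curvature form $\theta$ of $\xi$ is the sum of the Fubini--Study form in the vertical directions and of $Q_v/|v|^2$ in the horizontal ones. Hence $\theta\geq0$, and
\[
\nu(\xi):=\max\{k\mid c_1(\xi)^k\neq0\}=d-1 .
\]
The leaves of $\cL$ map locally biholomorphically to those of $\ker\theta$ in $P^\circ$. A semipositive line bundle which is positive almost everywhere is big \cite{Siu}. Therefore $\Omega_X$ is big, meaning that $\xi$ is big, if and only if $r=n$.
\end{remark}

We now recall, in a form suited to us, a construction of Calabi \cite{Ca}. By a \emph{chart} we mean a connected coordinate open set $U$ on which $\omega=i\partial\db\varphi(x,\bar x)$, where $\varphi(x,\bar y)$ is defined on $U\times U$, holomorphic in $x$, antiholomorphic in $y$, and real on the diagonal. Charts form a basis of the topology of $X$.

Let $\cF_U$ be the Fr\'echet space of antiholomorphic functions on $U$ modulo constants, and consider the holomorphic map
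\[
f\colon U\to\cF_U,\qquad f(x)=\varphi(x,\bar{\,\cdot\,}).
\]
Let $E_U\subseteq\cF_U$ be the linear span of the derivatives $\partial^\alpha f(x)$, with $x\in U$ and $|\alpha|\geq1$. It carries the Hermitian form
\[
\ip{\partial^\alpha f(x)}{\partial^\beta f(y)}=\partial_x^\alpha\db_y^\beta\varphi(x,\bar y).
\]
This is well defined in the first variable, since it is a derivative of that element of $\cF_U$, and hence in the second by symmetry. The form is indefinite in general.

\begin{remark}\label{calabi}
The identity theorem gives the following facts.
\begin{enumerate}
\item An element of $E_U$ orthogonal to all derivatives of $f$ at one point is zero.
\item Neither $E_U$ nor $df$ depends on the potential or the coordinates. If $U'\subseteq U$, then $E_{U'}$ is canonically and isometrically a subspace of $E_U$.
\item (\emph{Polarization.}) Let $\Lambda$ be a connected complex manifold. A function on $\Lambda\times\Lambda$ which is holomorphic in the first variable, antiholomorphic in the second, and zero on the diagonal, vanishes identically.
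\end{enumerate}
\end{remark}

The map $df\colon T_x\to E_U$ is an isometry onto its image. Let $\II(a,b)$ be the component of $\partial^2f(a,b)$ orthogonal to $df(T_x)$. The usual expression of the curvature in terms of a potential reads
\[
Q(ab,cd)=\ip{\II(a,b)}{\II(c,d)}.
\]
Our substitute for the Kodaira maps of $\xi$ is the holomorphic map
\[
G\colon T|_U\to\cF_U,\qquad G(v)=df(v).
\]
On a vector with horizontal part $u$ and vertical part $a$, its differential is
\begin{equation}\label{dG}
dG=df(a)+\II(v,u).
\end{equation}
In particular $\Theta=\ip{dG}{dG}$. So $dG(\cL)$ consists of isotropic vectors. The next section shows that they are zero.

\section{The null foliation}\label{null}

In this section we assume $r<n$.

\subsection{Null vectors in one tangent space}

\begin{lemma}\label{pointwise}
If $v_0\in T^\circ\cap T_x$ and $w\in L_{v_0}$, then $v_0w$ lies in the kernel of $Q$. Equivalently, $\II(v_0,w)$ is orthogonal to all first and second derivatives of $f$ at $x$.
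\end{lemma}

\begin{proof}
The function $Q(v^2,v^2)$ on the vector space $T_x$ has Levi form $4Q_v$, of constant rank near $v_0$. Let $\Lambda$ be a small connected piece of the leaf of its kernel through $v_0$. This is a complex submanifold of $T_x$, with tangent space $L_v$ at $v$.

If $w(v)$ is a holomorphic vector field on $\Lambda$ and $u\in T_x$, then $Q(v\,w(v),vu)=0$. By polarization, $Q(v\,w(v),v'u)=0$ for all $v,v'\in\Lambda$. Thus $Q(v^2,v'u)$ does not depend on $v\in\Lambda$:
\begin{equation}\label{polar}
Q(v^2-v_0^2,\,v'u)=0\qquad\text{for all }u\in T_x.
\end{equation}
This identity is polynomial in $v$ and conjugate polynomial in $v'$. It therefore holds for all $v,v'$ in the Zariski closure $Z$ of $\Lambda$, which is an irreducible affine variety.

Fix $v\in Z$ and put $\tau=v^2-v_0^2$. By \eqref{polar}, $Q(\tau,v_0u)=0$ for all $u$, and $Q(\tau,\tau)=0$. For $a\in T_x$ and $t\in\C$, the tensor
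\[
\tau-2t\,v_0a-t^2a^2=(v-v_0-ta)(v+v_0+ta)
\]
is a product of two vectors. Evaluating $Q$ on it gives
\[
0\leq4|t|^2Q(v_0a,v_0a)-2\operatorname{Re}\bigl(\bar t^{\,2}Q(\tau,a^2)\bigr)+O(|t|^3).
\]
Letting $t\to0$ with a suitable argument, we find
\[
|Q(v^2-v_0^2,a^2)|\leq2\,Q(v_0a,v_0a)\qquad\text{for all }v\in Z.
\]
A bounded polynomial on an irreducible affine variety is constant, so the left side is zero. Squares span $\Sym^2T_x$, hence $v^2-v_0^2\in\ker Q$ for $v\in\Lambda$. Now differentiate at $v_0$ in the direction $w$.
\end{proof}

\subsection{A Liouville property of the leaves}

The form $\omega_P=\theta+\pi^*\omega$ is a real analytic K\"ahler form on $P$. Put $e=n-r$, the dimension of the leaves, and define
\[
S=\theta^{d-1}\wedge\omega_P^{e-1},\qquad S\wedge\omega_P=\delta\,\omega_P^{2n-1}.
\]
Then $S$ is a smooth closed positive form on $P$. The function $\delta$ is real analytic, nonnegative, and positive exactly on $P^\circ$. If $\mu_1,\dots,\mu_r$ are the nonzero eigenvalues of $Q_v/|v|^2$ at a point of $P^\circ$, then $\delta=c\prod\mu_j/(1+\mu_j)$ for a constant $0<c\leq1$. In particular
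\begin{equation}\label{eigen}
\mu_j\geq\delta\qquad\text{for all }j.
\end{equation}
A \emph{plaque} will mean a connected local leaf in a foliation box.

\begin{lemma}\label{liouville}
Let $F\colon P^\circ\to[0,\infty)$ be a Borel function with $F\leq C/\delta$. Assume that on every plaque $F$ is smooth, and that $\log F$ is plurisubharmonic or identically $-\infty$. Then $F$ is constant on almost every plaque.
\end{lemma}

\begin{proof}
The function $\psi=\log(1+F)$ is nonnegative, and is smooth and plurisubharmonic on plaques. In a foliation box, $S$ is given by integrating $\omega_P^{e-1}$ on the plaques against the holonomy invariant transverse measure $\theta^{d-1}$. So only derivatives along the leaves occur in the integrals below. Since $\psi$ and $\psi^2$ are locally bounded and plurisubharmonic on plaques, the masses of $i\partial\db\psi$ and $i\partial\psi\wedge\db\psi$ on plaques are locally uniformly bounded. A partition of unity and Fubini's theorem thus allow us to integrate by parts along the leaves.

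For $\chi\in C_c^\infty(P^\circ)$ real, we have $\int\chi^2\psi\,i\partial\db\psi\wedge S\geq0$. Integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{cacc}
\int\chi^2\,i\partial\psi\wedge\db\psi\wedge S\leq4\int\psi^2\,i\partial\chi\wedge\db\chi\wedge S.
\end{equation}
Take $\chi=\chi_0(\delta/\varepsilon)$, where $\chi_0$ is smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Like every smooth nonnegative function on a compact manifold, $\delta$ satisfies $|d\delta|^2\leq C\delta$. Hence $|d\chi|^2\leq C/\varepsilon$. On the support of $d\chi$ we also have $\psi\leq C|\log\varepsilon|$ for small $\varepsilon$, and $|S|\leq C\varepsilon$, because a positive form is bounded by its trace. So the right side of \eqref{cacc} is at most
\[
C\,(\log\varepsilon)^2\operatorname{vol}\{\delta\leq2\varepsilon\}.
\]
As $\delta$ is real analytic and not identically zero, this volume is $O(\varepsilon^\kappa)$ for some $\kappa>0$. Letting $\varepsilon\to0$, we see that the differential of $\psi$ along the leaves vanishes almost everywhere.
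\end{proof}

\subsection{Holomorphicity}

Let $\Lambda\subset T^\circ|_U$ be a plaque of $\cL$, and $N$ its holomorphic normal bundle. The form $\Theta$ induces a Hermitian metric on $N$, with Chern connection $\nabla$. Choose holomorphic coordinates $(\lambda,z)$ on $T$ in which $\Lambda=\{z=0\}$. In the following computation, subscripts $a,b$ refer to the coordinates $\lambda$, and subscripts $j,k$ to the coordinates $z$; on $G$ they denote partial derivatives.

Along $\Lambda$ the vector $G_b$ is orthogonal to the image of $dG$. Therefore
\[
\beta_b(\zeta,\zeta')=\ip{\partial^2G(\zeta,\zeta')}{G_b}
\]
does not depend on the coordinates in which the Hessian $\partial^2G$ is computed. Differentiating $\ip{dG}{G_b}=0$ along $\Lambda$ shows that $\beta_b(\zeta,\cdot)=0$ when $\zeta$ is tangent to $\Lambda$. So $\beta_b$ is a symmetric bilinear form on $N$. It is the twist tensor of Bedford and Burns \cite{BB}, and the next lemma is a form of their structure equations.

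\begin{lemma}\label{structure}
Let $s$ be a local holomorphic section of $N$.
\begin{enumerate}
\item We have $\partial_a\db_a|s|^2=|\nabla_as|^2+|\beta_a(s,\cdot)|^2$. In particular $N$ is Griffiths seminegative, and $\log|s|^2$ is plurisubharmonic.
\item If $\beta_b(s,\cdot)=0$ for all $b$, then each $\nabla_as$ is again holomorphic, and $\beta_b(\nabla_as,\cdot)=0$ for all $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be the invertible $d\times d$ matrix $(\ip{G_j}{G_k})$. Since $\Theta$ has rank $d$, in a neighbourhood of $\Lambda$ we have
\[
\ip{G_a}{G_b}=\sum_{j,k}\ip{G_a}{G_j}\,(h^{-1})_{jk}\,\ip{G_k}{G_b}.
\]
Expand in the column vectors $z$ and $\bar z$, with coefficients evaluated on $\Lambda$. The right side is
\[
\bigl(z^t\,\partial_ah+\bar z^{\,t}\bar\beta_a\bigr)\,h^{-1}\bigl(\beta_b\,z+\db_bh\,\bar z\bigr)+O(|z|^3).
\]
On the left side, the terms of type $(2,0)$ and $(1,1)$ are $\frac12z^t\,\partial_a\beta_b\,z$ and $z^t\,\partial_a\db_bh\,\bar z$. Let $\Gamma_a=\partial_ah\,h^{-1}$ be the connection matrix, acting on row vectors. Comparing the two sides gives
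\[
\partial_a\beta_b=\Gamma_a\beta_b+\beta_b\Gamma_a^t,\qquad
(\db_b\Gamma_a)\,h=\beta_b\,(h^{-1})^t\,\bar\beta_a .
\]
The second identity computes the curvature of $N$, and gives the first assertion. It also shows that $\db_b\nabla_as=0$ when $\beta_b(s,\cdot)=0$. The first identity says that $\nabla_a\beta_b=0$, and gives what remains.
\end{proof}

\begin{proposition}\label{holomorphic}
On $T^\circ|_U$ we have $\cL=\ker dG$. Consequently $\cL$ is a holomorphic foliation, and the form of $E_U$ is positive definite on the image of $dG$.
\end{proposition}

\begin{proof}
Let $\partial/\partial\lambda_b$ be the horizontal lift of $w\in L_v$. Compute the Hessian of $G$ in the standard coordinates $(x,v)$ of $T|_U$. By Lemma \ref{pointwise} the terms involving $\partial^2f$ do not contribute to $\beta_b$, and
\begin{equation}\label{beta}
\beta_b(\zeta,\zeta')=\ip{\partial^3f(v,p_*\zeta,p_*\zeta')}{\II(v,w)}.
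\end{equation}

\emph{A parallel splitting.} Fix a plaque $\Lambda$. By \eqref{beta}, the subbundle $V\subseteq N$ of vertical vectors lies in the kernel of every $\beta_b$. By Lemma \ref{structure}, all iterated derivatives $\nabla_{a_1}\cdots\nabla_{a_k}s$ of holomorphic sections of $V$ are holomorphic and lie in the same kernels. The subsheaf which they generate is an increasing union of coherent subsheaves of $N$. So it is locally generated by finitely many sections $s_j$, and these satisfy a linear system $\nabla s_j=\sum_kA_{jk}s_k$. Their values therefore span a subbundle $N_0\supseteq V$ which is invariant under parallel transport. We obtain a holomorphic orthogonal splitting
\[
N=N_0\oplus N_1,\qquad\beta_b(N_0,\cdot)=0 .
\]

\emph{A bounded section.} Let $\gamma$ be any local holomorphic vector field on $T$ with $p_*\gamma=v$ at the point $v$. Two choices differ by a vertical field. So the component $\gamma_1$ of $\gamma$ in $N_1$ is a well defined holomorphic section along each plaque. Comparing with the horizontal lift of $v$ gives
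\[
|\gamma_1|^2\leq Q(v^2,v^2)\leq C|v|^4 .
\]
Multiplication by $t\in\C^*$ preserves $\cL$ and $V$, and multiplies $\Theta$ by $|t|^2$. It follows that $F=|\gamma_1|^2/|v|^4$ is a bounded function on $P^\circ$. It is Borel, since $N_0$ is locally spanned at each point by countably many continuous sections, namely the iterated leafwise derivatives of a frame of $V$.

By Lemmas \ref{structure} and \ref{liouville}, $|\gamma_1|^2$ is constant on almost every plaque. On such a plaque Lemma \ref{structure} gives $\beta_b(\gamma,\cdot)=\beta_b(\gamma_1,\cdot)=0$. Using \eqref{beta} and continuity, we conclude that
\begin{equation}\label{cubic}
\ip{\partial^3f(v,v,v)}{\II(v,w)}=0\qquad\text{for all }v\in T^\circ|_U,\ w\in L_v .
\end{equation}

\emph{Polarization.} Fix $x$. By Lemma \ref{pointwise}, for $v\in T^\circ\cap T_x$ the space $L_v$ is the kernel of the linear map $w\mapsto Q(vw,\cdot)$. This map has constant rank and is holomorphic in $v$. So any $w\in L_v$ extends to a local holomorphic section $w(v)$. Polarizing \eqref{cubic}, we get
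\[
\ip{\partial^3f(v',v',v')}{\II(v,w(v))}=0
\]
for all $v'$ near $v$, and hence for all $v'\in T_x$. Thus $dG(\cL)$ is orthogonal to the derivatives of $f$ of order at most three at $x$. In particular it is orthogonal to the first and second derivatives of $G$.

\emph{Conclusion.} Let $\zeta$ be a smooth local section of $\cL$, and let $j,k$ now run over any holomorphic coordinates of $T$. Applying $\db_k$ to $\ip{dG(\zeta)}{G_j}=0$ gives
\[
\ip{dG(\db_k\zeta)}{G_j}=-\ip{dG(\zeta)}{G_{jk}}=0 .
\]
So $\db_k\zeta$ is again a section of $\cL$. Applying $\db_k$ repeatedly, we find by induction that $\ip{dG(\zeta)}{\partial^\alpha G}=0$ for all $|\alpha|\geq1$ and all sections $\zeta$ of $\cL$. Among the $\partial^\alpha G$ are all the derivatives of $f$ at $x$. Hence $dG(\zeta)=0$ by Remark \ref{calabi}. The inclusion $\ker dG\subseteq\cL$ and the last assertion follow from $\Theta=\ip{dG}{dG}\geq0$.
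\end{proof}

\section{Iitaka-type properties of the cotangent bundle}\label{iitaka}

For a chart $U$, let
\[
W_U=\operatorname{span}\{df(w)\mid v\in T^\circ|_U,\ w\in L_v\}\subseteq E_U .
\]

\begin{proposition}\label{finite}
The space $W_U$ has finite dimension, and the form of $E_U$ is positive definite on it. It is contained in the image of $dG$ at every point of $T^\circ|_U$. For every chart $U'\subseteq U$ we have $W_{U'}=W_U$.
\end{proposition}

\begin{proof}
If $r=n$ then $W_U=0$, so assume $r<n$. By Proposition \ref{holomorphic}, there is a polydisc in $T^\circ|_U$ with holomorphic coordinates $(m,\lambda)$ in which the plaques are the sets $m=\text{const}$, and $G=G(m)$. The image $H_m$ of $dG$ is independent of $\lambda$. It is a positive definite subspace of $E_U$ of dimension $d$. By \eqref{dG}, at each point $v\in T_x$ of the plaque it splits orthogonally as
\[
H_m=df(T_x)\oplus\II(v,T_x).
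\]
Put $\hat f=f\circ p$, and let
\[
K_m=\operatorname{span}_{a,\lambda}\Bigl\{\frac{\partial\hat f}{\partial\lambda_a}(m,\lambda)\Bigr\}\subseteq H_m .
\]
This is the span of the vectors $df(w)$, $w\in L_v$, as $v$ moves in the plaque. It is also the span of all the $\lambda$-derivatives of $\hat f$ of positive order at any one point. So it depends only on the germ of the leaf, and in a Borel way.

At a point $v$ of the plaque define
\[
J_v\colon H_m\to H_m/K_m,\qquad J_v\bigl(df(a)+\II(v,u)\bigr)=df(u)\bmod K_m .
\]
This makes sense because $\II(v,u)=0$ implies $u\in L_v$. In our coordinates,
\begin{equation}\label{J}
J_v\Bigl(\frac{\partial G}{\partial m_j}\Bigr)=\frac{\partial\hat f}{\partial m_j}\bmod K_m .
\end{equation}
So along the plaque $J$ is a holomorphic map to the fixed Hermitian space $\operatorname{Hom}(H_m,H_m/K_m)$, endowed with the Hilbert--Schmidt norm.

The function $F=|v|^2\|J_v\|^2$ is independent of the chart and invariant under rescaling $v$. It is thus a Borel function on $P^\circ$, and \eqref{eigen} gives
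\[
F\leq\sum_{j=1}^r\mu_j^{-1}\leq n/\delta .
\]
By Lemma \ref{liouville}, $\|J\|$ is constant on almost every plaque. A holomorphic map of constant norm to a Hermitian space is constant. By \eqref{J}, therefore,
\begin{equation}\label{mixed}
\frac{\partial^2\hat f}{\partial m_j\,\partial\lambda_a}(m,\lambda)\in K_m
\end{equation}
for almost all $m$ and all $\lambda$.

Choose $m_0$ at which $\dim K_m$ is maximal. Near $m_0$, the space $K_m$ has a holomorphic basis of the form
\[
k_i(m)=\frac{\partial\hat f}{\partial\lambda_{a_i}}(m,\lambda^{(i)}),
\]
with fixed $a_i$ and $\lambda^{(i)}$. By continuity \eqref{mixed} holds for all $m$ near $m_0$, so that $\partial k_i/\partial m_j\in K_m$. Hence $K_m$ is a constant subspace $W$ near $m_0$. It has finite dimension, and it is positive definite because it lies in $H_{m_0}$.

The holomorphic map $G$ has generic rank $d$ on $T|_U$. The locus where its rank is $d$ is the complement of a proper complex analytic subset, so it is connected, and it contains $T^\circ|_U$. There the kernel and the image of $dG$ vary holomorphically. The inclusions
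\[
df(p_*\ker dG)\subseteq W\subseteq\operatorname{im}dG
\]
hold on a nonempty open part of this locus, hence on all of it. This proves that $W_U=W$, and the second assertion. Finally $W_{U'}\subseteq W_U$, and the same use of the identity theorem, with $W_{U'}$ in place of $W$, gives the opposite inclusion.
\end{proof}

This yields our main result.

\begin{theorem}[Numerical Iitaka fibration of the cotangent bundle]\label{main}
Let $X$ be a compact connected complex manifold with a real analytic K\"ahler metric $\omega$ of nonpositive bisectional curvature. There exist a unitary local system $\cW$ of rank $g\geq0$ on $X$, and a closed holomorphic $1$-form $\sigma$ with values in $\cW$, with the following properties.
\begin{enumerate}
\item The components $\sigma_1,\dots,\sigma_g$ of $\sigma$ in a local flat orthonormal frame are linearly independent over $\C$.
\item The closed form $\eta=\omega-i\sum\sigma_j\wedge\bar\sigma_j$ is semipositive. On the dense open set $X^\circ$ where it has its maximal rank $b$, its kernel is a holomorphic foliation.
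\item Let $U\subseteq X^\circ$ be a small chart and $q\colon U\to Y$ the quotient by this foliation. Then $\eta=q^*\omega_Y$, where $\omega_Y$ is a K\"ahler metric of nonpositive bisectional curvature. For a general tangent vector $y$ of $Y$, the form $R^Y(y,\bar y,\cdot,\cdot)$ is negative definite.
\item The map $(\sigma,dq)\colon T|_U\to\C^g\times T_Y$ is generically a submersion, and its fibres define the null foliation. In particular
\[
\nu(\xi)=g+2b-1 .
\]
\item The bundle $\Omega_X$ is big if and only if $g=0$.
\end{enumerate}
Thus $(\int\sigma,q)\colon U\to\C^g\times Y$ is a holomorphic isometric immersion.
\end{theorem}

\begin{proof}
If $r=n$, take $\cW=0$ and $Y=U$, and use Remark \ref{numdim}. Assume $r<n$.

By Proposition \ref{finite}, the spaces $W_U$ form a unitary local system $\cW$ on all of $X$. It is nonzero because $L_v\neq0$ and $df$ is injective. This gives (5).

On a chart $U$, write $W=W_U$, and let $\sigma$ be the orthogonal projection of $df$ to $W$. These forms agree under restriction. For fixed $k\in E_U$, the form $\ip{df}{k}$ is the differential of a holomorphic function. So $\sigma$ is holomorphic and closed. For $w\in L_v$, with $v\in T^\circ$, we have $\sigma(w)=df(w)$. The values of $\sigma$ therefore span $W$, which is (1).

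Let $\sigma'=df-\sigma$. This is a closed holomorphic $1$-form with values in $W^\perp$, and $\eta$ is the form associated with $\ip{\sigma'}{\sigma'}$. If $v\in T^\circ\cap T_x$, the image of $dG$ at $v$ is positive definite and contains both $W$ and $df(T_x)$. It thus contains $\sigma'(T_x)$. So on the dense open set $p(T^\circ)$ we have $\eta\geq0$ and $\ker\eta=\ker\sigma'$. It follows that $\eta\geq0$ everywhere and that $\sigma'$ has generic rank $b$. On $X^\circ$, the kernel of $\eta$ is then that of the closed holomorphic form $\sigma'$, of constant rank $b$. This proves (2).

With $q$ as in (3), we have $\sigma'=q^*df_Y$ for a holomorphic immersion $f_Y\colon Y\to\cF_U$, and $\eta=q^*\omega_Y$ for a K\"ahler metric $\omega_Y$. Moreover
\[
G(v)=\sigma(v)+df_Y(dq(v)),
\]
the two terms lying in $W$ and $W^\perp$. So $G$ factors through $\Phi=(\sigma,dq)$. Conversely, along a plaque of $\cL$ the map $q\circ p$ is constant, because $\sigma'(L_v)=0$. As $G$ is constant there and $df_Y$ is injective, $\Phi$ is constant as well. Hence $\ker d\Phi=\cL$ on $T^\circ|_U$, and the image of $d\Phi$ is the same at all points of a plaque.

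Take a plaque with $K_m=W$, as in the proof of Proposition \ref{finite}. On the vertical vector $w\in L_v$, the differential $d\Phi$ takes the value $(\sigma(w),0)$. As $v$ moves in the plaque, these values span $W\times0$. Since $dq\colon T|_U\to T_Y$ is a submersion, $d\Phi$ is onto. Therefore $d=g+2b$, which proves (4).

Finally, the Levi form of the squared norm on $T_Y$ pulls back to $\ip{dG'}{dG'}$, where $G'$ is the component of $G$ in $W^\perp$. On $T^\circ|_U$ this form is semipositive of rank $d-g=2b$, because the image of $dG$ is positive definite and contains $W$. So the Levi form on $T_Y$ is positive definite on a dense open set. This is the curvature statement in (3).
\end{proof}

\begin{example}
All values with $g+2b<2n$ and $n\leq g+b$ occur. Let $A$ be an Abelian variety of dimension $g$, and $Y$ a compact ball quotient of dimension $b$. Let $X\subseteq A\times Y$ be a smooth complete intersection of $c=g+b-n$ very ample divisors, with the induced metric. A fibre of $T\to\operatorname{Lie}A\times T_Y$ is the zero locus in $A$ of a section of an ample bundle of rank $2c<g$. So this map is onto. By the Lefschetz theorem for ample bundles, its general fibre is connected and generates $A$. These fibres are the leaves of $\cL$, and $\cW=\operatorname{Lie}A$. When $c>0$ the canonical bundle of $X$ is ample, so the Euclidean part is not detected by the rank of the Ricci form.
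\end{example}

\begin{remark}
The theorem has no local analogue. The tangent developable of a nondegenerate curve germ in $\C^4$ is a nonpositively curved surface with $d=3$, whose null vectors span $\C^4$. We refer to \cite{GH} for the local theory of varieties with degenerate tangent variety. Compactness enters our proof only through Lemma \ref{liouville}.
\end{remark}

For the next statement we use \cite[Theorem 0.1]{BKT}: \emph{a compact K\"ahler manifold whose fundamental group has a finite dimensional linear representation with infinite image has a nonzero symmetric differential.}

\begin{theorem}[Nonvanishing]\label{nonvanishing}
Let $X$ be a compact connected complex manifold of positive dimension, with a real analytic K\"ahler metric of nonpositive bisectional curvature.
\begin{enumerate}
\item If $\Omega_X$ is not big, then $\pi_1(X)$ acts by complex affine isometries, without a fixed point, on $\C^g$ for some $1\leq g<2\dim X$.
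\item If $\pi_1(X)$ is finite, or has property \emph{(T)}, then $\Omega_X$ is nef and big.
\item In all cases, $H^0(X,\Sym^m\Omega_X)\neq0$ for some $m>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\Omega_X$ is not big. Then $1\leq g\leq d<2n$ in Theorem \ref{main}. A primitive of $\sigma$ on the universal cover is a nonconstant holomorphic map $s\colon\widetilde X\to\C^g$. It is equivariant for a homomorphism
\[
\rho\colon\pi_1(X)\to\C^g\rtimes\mathrm U(g)\subset\mathrm{GL}_{g+1}(\C).
\]
If $\rho$ fixed a point $z_0$, the plurisubharmonic function $|s-z_0|^2$ would descend to $X$. It would be constant, and so would $s$. This proves (1). Isometric actions on Euclidean spaces of finite groups, and of groups with property (T), have fixed points. This gives (2).

Assertion (3) is clear if $\Omega_X$ is big. Otherwise $\rho$ has infinite image by (1), and the theorem of \cite{BKT} applies.
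\end{proof}

We close with the smallest values of the numerical dimension. They give metric counterparts of the characterization of Abelian varieties in \cite{MU}. The hypersurface case below is the one considered in \cite{YZ,Zh}.

\begin{corollary}
Let $X$ be as in Theorem \ref{main}, of dimension $n$, and put $\nu=\nu(\xi)$.
\begin{enumerate}
\item We have $\nu\geq n-1+b$, and $\nu=n-1$ if and only if $\omega$ is flat.
\item If $\nu=n$, then either $\widetilde X$ has a holomorphic isometric immersion into $\C^{n+1}$, or $X$ is near a general point the K\"ahler product of an open set of $\C^{n-1}$ and a curve.
\item If $h^{1,1}(X)=1$, then either $\Omega_X$ is big, or $\widetilde X$ has a holomorphic isometric immersion into $\C^{\nu+1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $(\int\sigma,q)$ is an immersion, $g+b\geq n$, whence $\nu\geq n-1+b$. Also $\nu=n-1$ means $r=0$, that is $R=0$. If $\nu=n$, the only possibilities for $(g,b)$ are $(n+1,0)$ and $(n-1,1)$. In the first case $\eta=0$, and in the second $(\int\sigma,q)$ is a local isometry.

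For (3), if $\Omega_X$ is not big then $b<n$, so $\eta^n=0$. The class of $\eta$ is a multiple of that of $\omega$, hence it is zero. As $\eta\geq0$, we get $\eta=0$. So $b=0$ and $g=\nu+1$.
\end{proof}

\begin{question}
Is the monodromy of $\cW$ always finite, and are the leaves of $\ker\eta$ the fibres of a meromorphic fibration? One would then expect abundance, $\kappa(\xi)=\nu(\xi)$, with the null foliation as the actual Iitaka fibration of $\xi$.
\end{question}

\begin{question}
Does Theorem \ref{main} hold for smooth metrics? The first assertion of Lemma \ref{pointwise} is pointwise and needs no analyticity. The main obstacle is the continuation of $\cW$ beyond the open set $p(T^\circ)$, which may no longer be dense.
\end{question}

\end{document}
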